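\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\h}{\mathbf{h}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\work}{work}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{A Short Proof of Near-Optimal Efficiency\\ for Dynamic Resource Allocation in the Cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cloud provider that divides a resource among several users wants to keep it busy while honoring each user's service level agreement (SLA). Perez-Salazar, Menache, Singh and Toriello showed that a multiplicative weight algorithm nearly achieves both goals on arbitrary inputs, although it sees only which queues are empty. We give a short, self-contained proof of their theorem. Both guarantees follow from one inequality for the normalizing factor of the update and one induction on time. The proof needs no linear program, no case analysis of the projection and no count of poorly utilized steps. It also lowers the additive loss in total work from $\mathcal O(N\eps^{-2}\log(N/\eps))$ to $\mathcal O(N\eps^{-1}\log(N/\eps))$, where $N$ is the number of users and $\eps$ is the accuracy parameter.
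\end{abstract}

\section{Introduction}

Tenants of a cloud platform share hardware, and each of them is promised a fraction of it in a \emph{service level agreement} (SLA). Reserving these fractions permanently wastes capacity whenever a tenant is idle. Lending idle capacity to others avoids the waste, but the provider must take it back when its owner returns, often without knowing how much work anyone has waiting.

Perez-Salazar, Menache, Singh and Toriello \cite{PMST} modeled this tension and proved that it can almost be removed. Using one bit of feedback per user and time step, their algorithm completes nearly as much work as the best offline policy and nearly meets every SLA. The algorithm takes a few lines to state. Our aim is to give it a correspondingly short analysis.

\subsection{The Model}

We use the model of \cite{PMST}. One unit of a divisible resource is available to the users $[N]=\{1,\dots,N\}$ in each step $t=1,\dots,T$. User $i$ has an SLA $\beta(i)\ge0$, with $\sum_i\beta(i)\le1$, and a queue $Q_t(i)$, with $Q_1(i)=0$. Step $t$ has three parts.
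\begin{enumerate}
\item \textbf{Feedback:} The provider learns the set $A_t=\{i:Q_t(i)>0\}$ of \emph{active} users and its complement $B_t$, the \emph{inactive} users.
\item \textbf{Decision:} It picks allocations $h_t(i)\ge0$ with $\sum_i h_t(i)\le1$.
\item \textbf{Update:} Arbitrary loads $L_t(i)\ge0$ arrive unobserved. The work done and the new queues are
\[
w_t(i)=\min\{h_t(i),\,Q_t(i)+L_t(i)\},\qquad Q_{t+1}(i)=Q_t(i)+L_t(i)-w_t(i).
\]
\end{enumerate}
There are two objectives. \emph{Work maximization} compares $\work_{\rm alg}=\sum_{t\le T}\sum_i w_t(i)$ with $\work_{\rm opt}$, the largest total work of any sequence of allocations chosen with knowledge of all loads. \emph{SLA satisfaction} compares the work of user $i$ with what a permanent share $\beta(i)$ would have delivered.

\subsection{Our Results and Contributions}

We prove the main theorem of \cite{PMST} in the following explicit form. It concerns their Algorithm~\ref{alg}, which we recall without change in Section~\ref{sec:alg}.

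\begin{theorem}\label{thm:main}
Let $0<\eps\le\frac1{10}$ and $0<\eta\le\frac13$, assume that $\beta(i)\ge2\eps/N$ for all $i$, and put
\[
K_1=\Big\lceil\frac{4N}{\eta\eps}\ln\frac N\eps\Big\rceil,\qquad
K_2=1+\Big\lceil\frac{16N^2}{\eta\eps^3}\ln\frac N\eps\Big\rceil .
\]
On every load sequence, Algorithm~\ref{alg} with parameters $\eps$ and $\eta$ has both properties below.
\begin{enumerate}
\item \textbf{Approximate Work Maximization.} $\work_{\rm alg}\ge(1-\eps)\work_{\rm opt}-K_1$.
\item \textbf{Approximate SLA Satisfaction.} Fix a user $i$, and let $w'_\tau(i)$ be its work under any allocations with $h'_\tau(i)\le\beta(i)$ for all $\tau$. For every $t\le T$,
\[
\sum_{\tau=1}^t w_\tau(i)\ \ge\ (1-2\eps)\sum_{\tau=1}^t w'_\tau(i)-\beta(i)K_2 .
\]
\end{enumerate}
\end{theorem}

Theorem~1 of \cite{PMST} treats the step size $\eta$ as a constant. It has $\mathcal O(N\eps^{-2}\log(N/\eps))$ in place of $K_1$ and $\mathcal O(N^2\eps^{-3}\log(N/\eps))$ in place of $K_2$. Thus we recover its second guarantee and improve the additive term of the first by a factor of order $1/\eps$. Since $\work_{\rm opt}\le T$, we obtain the following consequence.

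\begin{corollary}
In Theorem~\ref{thm:main}, let $T\ge100N$ and $\eps=\sqrt{N/T}$, with $\eta$ constant. Then $\work_{\rm opt}-\work_{\rm alg}=\mathcal O(\sqrt{NT}\log(NT))$.
\end{corollary}

For fixed $N$, the corresponding bound in \cite{PMST} is $\mathcal O(T^{2/3}\log T)$, and the lower bound given there for deterministic algorithms is $\Omega(\sqrt T)$. This choice of $\eps$ is tuned for total work alone; the SLA bound is informative only for larger $\eps$.

The original proof derives three growth estimates for the allocations by tracking which coordinates the projection truncates. It then counts the poorly utilized steps in blocks of time, fits a dual solution to an offline linear program, and treats the SLAs by a separate induction. We instead bound a single number, the logarithm $r_t$ of the factor that renormalizes the allocations in step $t$. Lemma~\ref{lem:step} shows that $r_t$ is large whenever penalized users hold mass \emph{above the minimum allocation} $\eps/N$. Measuring mass from this floor makes it irrelevant which coordinates are truncated. An active user's allocation grows by a factor of about $e^{r_t}$ and cannot exceed $1$, so $r_t$ is small on average while some user stays active. This limits both the wasted capacity and the time that a user can spend far below its SLA. If instead no user stays active, all old work has been completed. Lemma~\ref{lem:catch} combines these two alternatives, for both objectives at once.

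Our proof also takes care of two details. The argument in \cite{PMST} gives the factor $1-4\eps$ when the algorithm is run with parameter $\eps$, whereas we obtain the stated $1-\eps$ directly. That argument also uses $w_t(i)=h_t(i)$ for $i\in A_t$. A short queue can run out during a step, so we use this identity only for $i\in A_{t+1}$.

Section~\ref{sec:alg} recalls the algorithm. Section~\ref{sec:analysis} proves Theorem~\ref{thm:main} and ends by applying the same argument to the proportional variant of the algorithm.

\subsection{Related Work}

The closest work is \cite{PMST}, which contains the only earlier proof that we know of; our numbering and comparisons refer to its arXiv version. Besides the model and the algorithms, we keep two of its ideas. The first is that in any window of time, either some user is always active or all earlier work gets finished (Claim~3.1 there). The second is that a user below its SLA climbs back at the expense of an over-provisioned user, and then cannot fall far (Lemma~2 and Theorem~4 there). Our Lemma~\ref{lem:catch} extends the induction in their Theorem~4 from one user and one step to sets of users and intervals, which lets it replace the primal-dual argument.

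Bounding a normalizing factor by the current loss, and telescoping it against the weight of one expert, is the classical analysis of multiplicative weights \cite{LW,FS,AHK}. Lemma~\ref{lem:step} adapts that analysis to the presence of a floor. Herbster and Warmuth \cite{HW} introduced the entropic projection onto a truncated simplex in order to track a changing expert, and determined its form; see \cite{CGLS,LZ} for later regret bounds.

On the queueing side, guarantees of the type ``rate $c$ after a delay of $K$'' are familiar from latency-rate servers \cite{SV} and network calculus \cite{LT}. Controlling a backlog through regret over a busy period also appears in adversarial queueing bandits; see \cite[Lemma~1]{LK}, where it is attributed to Krishnakumar and Sinha. Our proofs do not invoke any of the results cited in this subsection.

\section{Algorithm}\label{sec:alg}

\subsection{Preliminaries}

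For a vector $\x$ and a set $U\subseteq[N]$, write $x(U)=\sum_{i\in U}x(i)$. The cumulative work and load of $U$ are
\[
W_U(t)=\sum_{\tau=1}^t w_\tau(U),\qquad \Lambda_U(t)=\sum_{\tau=1}^t L_\tau(U),
\]
abbreviated to $W_i$ and $\Lambda_i$ when $U=\{i\}$. To avoid boundary cases, we let the algorithm run on after time $T$ with zero loads. The queue dynamics give $Q_{t+1}(i)=\Lambda_i(t)-W_i(t)\ge0$ and
\begin{equation}\label{eq:queue}
i\in A_{t+1}\ \Longrightarrow\ w_t(i)=h_t(i),\qquad\qquad
i\in B_{t+1}\ \Longrightarrow\ W_i(t)=\Lambda_i(t).
\end{equation}

Throughout, $\delta=\eps/N$. The \emph{truncated simplex} is $\Delta_\eps=\{\x: x([N])=1,\ x(i)\ge\delta\text{ for all }i\}$. For a positive vector $\y$, its Kullback--Leibler projection $\pi_{\Delta_\eps}(\y)$ is the minimizer of $\sum_i x(i)\ln(x(i)/y(i))$ over $\Delta_\eps$. We need only its standard first-order description, which is verified in Appendix~\ref{app}.

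\begin{proposition}\label{prop:proj}
There is a $z>0$ such that $\pi_{\Delta_\eps}(\y)$ has coordinates $\max\{\delta,\,z\,y(i)\}$.
\end{proposition}

\subsection{The Multiplicative Weight Algorithm}

\begin{algorithm}[H]
\KwIn{$0<\eps\le\frac1{10}$ and $0<\eta\le\frac13$.}
Choose any $\h_1\in\Delta_\eps$ and let $\lambda=\eps^2/(8N)$.\\
\For{$t=1,2,\dots$}{
Allocate $\h_t$ and observe $A_t$ and $B_t$.\\
Let $A^1_t=\{i\in A_t:h_t(i)<\beta(i)\}$ and $A_t^2=A_t\setminus A_t^1$.\\
Let $g_t$ equal $1+\lambda$ on $A^1_t$, $1$ on $A^2_t$, and $0$ on $B_t$.\\
Let $\h_{t+1}=\pi_{\Delta_\eps}(\y)$, where $y(i)=h_t(i)e^{\eta g_t(i)}$.
}
\caption{The multiplicative weight update of \cite{PMST}}\label{alg}
\end{algorithm}

\medskip
It is convenient to replace the gains $g_t$ by the losses
\[
\ell_t(i)=1+\lambda-g_t(i)=
\begin{cases}
0&i\in A^1_t,\\
\lambda&i\in A^2_t,\\
1+\lambda&i\in B_t.
\end{cases}
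\]
By Proposition~\ref{prop:proj}, for each $t$ there is a real number $r_t$ such that
\begin{equation}\label{eq:update}
h_{t+1}(i)=\max\big\{\delta,\ e^{\,r_t-\eta\ell_t(i)}\,h_t(i)\big\}\qquad\text{for all }i.
\end{equation}

\section{Analysis}\label{sec:analysis}

We prove something slightly stronger than Theorem~\ref{thm:main}: the algorithm is never more than a fixed number of steps behind a competitor with a little less capacity. For $c\ge0$, a \emph{benchmark of rate $c$ for $U$} is a function $V$ on the integers with $V(t)=0$ for $t\le0$ and
\[
V(t)\le\Lambda_U(t),\qquad V(t)-V(t-1)\le c\qquad\text{for }t\ge1.
\]
The parameters $\eps,\eta,K_1,K_2$ are always as in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:work}
For any SLAs, if $V$ is a benchmark of rate $1-\eps$ for $[N]$, then $W_{[N]}(t)\ge V(t-K_1)$ for all $t\ge0$.
\end{theorem}

\begin{theorem}\label{thm:sla}
Assume that $\beta(k)\ge2\delta$ for all $k$. If $V$ is a benchmark of rate $e^{-\eta\lambda}\beta(i)$ for $\{i\}$, then $W_i(t)\ge V(t-K_2)$ for all $t\ge0$.
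\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A benchmark of rate $c$ satisfies $V(t-K)\ge V(t)-cK$. For the first part, apply Theorem~\ref{thm:work} with $V$ equal to $1-\eps$ times the cumulative work of the offline optimum. For the second, apply Theorem~\ref{thm:sla} with $V(t)=e^{-\eta\lambda}\sum_{\tau\le t}w'_\tau(i)$, and note that $e^{-\eta\lambda}\ge1-\eta\lambda\ge1-2\eps$. In both cases $V$ is kept constant after time $T$.
\end{proof}

\subsection{The Normalizer and the Queues}

The first lemma is our only estimate for the update.

\begin{lemma}\label{lem:step}
For every $t$ we have $r_t\ge0$, $h_{t+1}(i)\le e^{r_t}h_t(i)$ for all $i$, and
\begin{equation}\label{eq:key}
r_t\ \ge\ \frac\eta2\sum_i\ell_t(i)\big(h_t(i)-\delta\big).
\end{equation}
\end{lemma}

\begin{proof}
If $r_t<0$, then \eqref{eq:update} raises no coordinate and lowers every coordinate that exceeds $\delta$. This is impossible, as $\h_t$ and $\h_{t+1}$ both sum to $1>N\delta$. Hence $r_t\ge0$, and
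\begin{align*}
e^{-r_t}h_{t+1}(i)
&\le\max\big\{\delta,\ e^{-\eta\ell_t(i)}h_t(i)\big\}\\
&\le\delta+e^{-\eta\ell_t(i)}\big(h_t(i)-\delta\big)
&&\text{(as $h_t(i)\ge\delta$ and $\ell_t(i)\ge0$)}\\
&\le h_t(i)-\tfrac\eta2\,\ell_t(i)\big(h_t(i)-\delta\big)
&&\text{(as $e^{-x}\le1-x/2$ on $[0,1]$).}
\end{align*}
The last expression is at most $h_t(i)$. Summing over $i$ and using $1-r_t\le e^{-r_t}$ gives \eqref{eq:key}.
\end{proof}

The second lemma holds for any policy. Call user $i$ \emph{$K$-busy at $t$} if $i\in A_\tau$ for all $\tau=t-K+1,\dots,t+1$.

\begin{lemma}\label{lem:catch}
Let $V$ be a benchmark of rate $c$ for $U$, and let $K\ge1$ be an integer. Suppose that whenever some user in $U$ is $K$-busy at a time $t>K$, there is an $s\in\{0,\dots,t-1\}$ with
\[
W_U(t)-W_U(s)\ge c\,(t-s).
\]
Then $W_U(t)\ge V(t-K)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t\le K$ we have $V(t-K)=0$, so let $t>K$. If some user in $U$ is $K$-busy at $t$, then
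\[
W_U(t)\ge W_U(s)+c(t-s)\ge V(s-K)+c(t-s)\ge V(t-K).
\]
Otherwise each $i\in U$ lies in $B_{\tau+1}$ for some $\tau\in[t-K,t]$, and \eqref{eq:queue} gives $W_i(t)\ge W_i(\tau)=\Lambda_i(\tau)\ge\Lambda_i(t-K)$. Summing over $U$ yields $W_U(t)\ge\Lambda_U(t-K)\ge V(t-K)$.
\end{proof}

\subsection{Work Maximization}

\begin{proof}[Proof of Theorem~\ref{thm:work}]
Let $K=K_1$, let user $j$ be $K$-busy at $t>K$, and put $I=\{t-K+1,\dots,t+1\}$. By Lemma~\ref{lem:catch} with $s=t-K$, it suffices to show that $W_{[N]}(t)-W_{[N]}(t-K)\ge(1-\eps)K$.

For $\tau\in I$ we have $\ell_\tau(j)\le\lambda$, so \eqref{eq:update} gives $r_\tau\le\ln\big(h_{\tau+1}(j)/h_\tau(j)\big)+\eta\lambda$. All allocations lie in $[\delta,1]$, and telescoping yields
\begin{equation}\label{eq:sum}
R:=\sum_{\tau\in I}r_\tau\ \le\ \ln(1/\delta)+2K\eta\lambda\ \le\ \eta\delta K/3,
\end{equation}
because $\ln(1/\delta)\le\eta\delta K/4$ by the choice of $K$, and $2\lambda=\eps\delta/4\le\delta/40$.

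For $\tau\in I$ the set $B_\tau$ has at most $N-1$ members, each with loss at least $1$. All terms in \eqref{eq:key} are non-negative, so
\[
h_\tau(B_\tau)\le(N-1)\delta+2r_\tau/\eta=\eps-\delta+2r_\tau/\eta .
\]
Hence for $t-K<\tau\le t$, by \eqref{eq:queue} and Lemma~\ref{lem:step},
\begin{align*}
w_\tau([N])\ \ge\ h_\tau(A_{\tau+1})\ \ge\ e^{-r_\tau}h_{\tau+1}(A_{\tau+1})
\ &\ge\ h_{\tau+1}(A_{\tau+1})-r_\tau\\
&\ge\ 1-\eps+\delta-2r_{\tau+1}/\eta-r_\tau .
\end{align*}
The work done in these $K$ steps is therefore at least $(1-\eps+\delta)K-3R/\eta$, which is at least $(1-\eps)K$ by \eqref{eq:sum}.
\end{proof}

\subsection{SLA Satisfaction}

\begin{proof}[Proof of Theorem~\ref{thm:sla}]
Put $b=e^{-\eta\lambda}\beta(i)$ and $\rho=\eta\lambda\delta/2$, so that $K_2=1+\lceil\ln(1/\delta)/\rho\rceil$. We claim that
\begin{equation}\label{eq:climb}
h_{\tau+1}(i)\ge\min\{b,\ e^\rho h_\tau(i)\}\qquad\text{whenever }i\in A_\tau .
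\end{equation}
If $i\in A^2_\tau$, then \eqref{eq:update} and $r_\tau\ge0$ give $h_{\tau+1}(i)\ge e^{-\eta\lambda}h_\tau(i)\ge b$. If $i\in A^1_\tau$, then $h_\tau(i)<\beta(i)$. Since $h_\tau([N])=1\ge\beta([N])$, some user $k$ has $h_\tau(k)>\beta(k)\ge2\delta$, and hence $\ell_\tau(k)\ge\lambda$. The term of $k$ in \eqref{eq:key} shows that $r_\tau\ge\rho$, so $h_{\tau+1}(i)\ge e^\rho h_\tau(i)$ by \eqref{eq:update}. This proves the claim.

Now let $i$ be $K_2$-busy at $t>K_2$. Applying \eqref{eq:queue}, and then \eqref{eq:climb} for $\tau=t-K_2+1,\dots,t-1$, we get
\[
w_t(i)=h_t(i)\ge\min\{b,\ e^{\rho(K_2-1)}\delta\}=b .
\]
Lemma~\ref{lem:catch} with $U=\{i\}$ and $s=t-1$ finishes the proof.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Extension to Proportionality and Over-commitment}

Algorithm~2 of \cite{PMST} steers the active users towards shares proportional to their SLAs, and it allows $\beta([N])>1$. It differs from Algorithm~\ref{alg} only in taking
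\[
A^1_t=\big\{i\in A_t:\ h_t(i)<(1-\eps)\beta(i)/\beta(A_t)\big\}.
\]
Our argument covers this variant too. It does not need the lower bound on the normalized SLAs that is assumed in \cite[Theorem~6]{PMST}.

\begin{theorem}
Let the SLAs be arbitrary positive numbers. The variant satisfies the conclusion of Theorem~\ref{thm:work}. It also satisfies the conclusion of Theorem~\ref{thm:sla} for benchmarks of rate
\[
b=e^{-\eta\lambda}(1-\eps)\frac{\beta(i)}{\beta([N])}\ \ge\ (1-2\eps)\frac{\beta(i)}{\beta([N])}.
\]
\end{theorem}

\begin{proof}
The SLAs and the rule for splitting $A_t$ were used only to obtain \eqref{eq:climb} with some $b\le1$, so we check \eqref{eq:climb} for the new $b$. If $i\in A^2_\tau$, then $h_{\tau+1}(i)\ge e^{-\eta\lambda}h_\tau(i)\ge b$ as before. Suppose that $i\in A^1_\tau$. Since $h_\tau(A^1_\tau)\le1-\eps$, the users outside $A^1_\tau$ hold at least $\eps$ in total. There are at most $N-1$ of them, and each has loss at least $\lambda$. Thus \eqref{eq:key} gives $r_\tau\ge\frac{\eta\lambda}2\big(\eps-(N-1)\delta\big)=\rho$, and again $h_{\tau+1}(i)\ge e^\rho h_\tau(i)$.
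\end{proof}

\section{Conclusion}

Both guarantees of \cite{PMST} come from the same mechanism: mass that penalized users hold above the floor forces the normalizing factor up, and a user who stays active can absorb only a bounded amount of growth. The same paper asks about weighted priorities and multiple resources. Our analysis does not address these questions, since the proof of Theorem~\ref{thm:work} counts a unit of work equally whoever performs it.

\appendix

\section{Projecting on $\Delta_\eps$}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
The sum $\sum_i\max\{\delta,zy(i)\}$ is continuous in $z$, equals $\eps<1$ at $z=0$, and is unbounded. Choose $z>0$ for which it equals $1$, and let $x(i)=\max\{\delta,zy(i)\}$, so that $\x\in\Delta_\eps$. Let $F$ be the strictly convex function that the projection minimizes. For any $\mathbf u\in\Delta_\eps$, the coordinates of $\mathbf u-\x$ sum to zero, and so
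\[
\nabla F(\x)\cdot(\mathbf u-\x)=\sum_i\big(u(i)-x(i)\big)\ln\frac{x(i)}{z\,y(i)} .
\]
Each logarithm is non-negative, and it is positive only if $x(i)=\delta\le u(i)$. The sum is therefore non-negative, and $\x$ is the minimizer.
\end{proof}

\end{document}
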